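# A marriage-theorem proof of the large deviation principle for generalized random energy models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Jana's thesis *Contributions to Random Energy Models* is an almost sure large deviation principle, with the resulting free energy formula, for the "word GREM" in an external field. It contains Derrida's REM and GREM and the nonhierarchical model of Bolthausen and Kistler. The known proofs rest on a second moment computation. We give a short proof with no correlation estimate. The inequalities that define the rate function are Hall's marriage condition, so each random term of the Hamiltonian can be given spins of its own. The terms can then be handled one at a time.

## 1. The theorem

Fix $n$ and write $[n]=\{1,\dots,n\}$. Split $\sigma\in\{\pm1\}^N$ into blocks $\sigma^1,\dots,\sigma^n$ of lengths $k_1,\dots,k_n$, where $k_i/N\to p_i>0$. For $A\subseteq[n]$ put $k_A=\sum_{i\in A}k_i$ and $p_A=\sum_{i\in A}p_i$.

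Let $S$ be a finite set of *words*. Each word $s$ has a nonempty set of letters $L(s)\subseteq[n]$, and different words may have the same letters. For each $s$ and each value of $(\sigma^i)_{i\in L(s)}$ there is an $\mathbb R^d$-valued random variable with law $\lambda^s_N$. We denote it by $\xi_s(\sigma)$. For fixed $N$, all these variables are independent.

Assume that $(\lambda_N^s)_N$ satisfies the large deviation principle (LDP) at speed $N$ with a good rate function $I_s$, and that

$$I_s\text{ has no local minimum at which }0<I_s<\infty. \tag{H}$$

Convex and strictly quasi-convex good rate functions satisfy (H), since they decrease as one moves towards a zero.

We treat the block magnetizations as $n$ further coordinates. For $i\in[n]$, let $L(i)=\{i\}$, let $\xi_i(\sigma)$ be the sum of the spins of $\sigma^i$ divided by $N$, and let $\lambda^i_N$ be its law for uniform $\sigma$. By Cramér's theorem, these laws satisfy the LDP with the convex good rate function $I_i(y)=p_iI_0(y/p_i)$. Here

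$$I_0(u)=\tfrac{1+u}2\log(1+u)+\tfrac{1-u}2\log(1-u)\quad\text{for }|u|\le1,$$

and $I_0=\infty$ elsewhere.

Put $T=S\sqcup[n]$ and $\xi(\sigma)=(\xi_t(\sigma))_{t\in T}$. Write $t\subseteq A$ for $L(t)\subseteq A$. Define

$$\mu_N=2^{-N}\sum_\sigma\delta_{\xi(\sigma)},\qquad C_A(x)=\sum_{t\subseteq A}I_t(x_t),$$

$$D=\{x:\ C_A(x)\le p_A\log2\ \text{ for all }A\subseteq[n]\}.$$

Let $J=C_{[n]}$ on $D$ and $J=\infty$ off $D$. Since the $I_t$ are good, $D$ is compact and $J$ is good.

> **Theorem.** Almost surely, the measures $\mu_N$ are eventually supported in a fixed compact set and satisfy the LDP with rate function $J$. Moreover, for every continuous $g$,
> $$\lim_{N\to\infty}\frac1N\log\sum_\sigma e^{-Ng(\xi(\sigma))}=\log2-\min_D\,(g+J).$$

Take $\lambda^s_N$ to be the law of the mean of $N$ i.i.d. real variables whose moment generating function is finite near $0$. Take $g(x)=\beta f((x_s)_{s\in S})+\beta h\sum_ix_i$. This gives Theorems 4.3.3 and 4.3.4 of Jana [9], the most general results of the thesis.

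Projecting out the magnetizations deletes the terms $I_i$ for $i\in[n]$, by the contraction principle and $I_i(0)=0$. This gives the following cases.

- One word and $n=1$ give the REM theorem [9, Theorem 1.2.1, announced as 0.2.1].
- The words $1,\ 12,\ \dots,\ 12\cdots n$ give the GREM theorem [9, Theorem 2.5.1, announced as 0.2.3]. Here the constraints for $A=\{1,\dots,j\}$ imply the others.
- One word for each nonempty subset of $[n]$ gives the Bolthausen–Kistler model [9, Theorem 3.4.2].

## 2. Earlier proofs, and what is new

The REM and GREM are due to Derrida [4]. Capocaccia, Cassandro and Picco [2] proved the formula for the GREM free energy. The formulation as an LDP comes from Dorlas and Wedagedera [6] and Dorlas and Dukes [5]. Bolthausen and Kistler [1] solved the nonhierarchical Gaussian model. General laws and the external field were treated by Jana and Rao [10] and, in full detail, by Jana [9].

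The shortest treatments I know are [1, §2] and [10, §5]. Both obtain the lower bound by the second moment method. They classify pairs of configurations by the set of blocks on which they agree, compute the contribution of each class to the variance, and apply Chebyshev's inequality. The later works [11, 12] use the same method. Giardinà and Starr [7] instead compare the Gaussian tree model with a sum of REMs by interpolation. Their argument is Gaussian and concerns the free energy, not the LDP.

**What is new is the proof of the lower bound.** Meeting a requirement of probability $q$ takes about $1/q$ independent tries, and so uses up about $\log_2(1/q)$ spins. The inequalities defining $D$ are exactly the condition for the words to obtain these spins without sharing any. The spins left over are free, and they account for the entropy $\log2-J$. This simplifies the proof in three ways.

1. There are no overlap classes and no variance. The lower bound needs only a union bound and the fact that $N/q$ independent tries all fail with probability at most $e^{-N}$.
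2. The external field is removed at the start by renaming configurations. In [9, 10] it is carried through the sum over pairs.
3. Each bound is proved directly at a point. No base of boxes adapted to the boundary of $D$ is needed, and convexity is replaced by (H), which is used once.

The upper bound is the usual first moment argument, and I claim no novelty for it. The one added ingredient is the marriage theorem [8], in the following form.

> **Hall's theorem.** Let $V_s$ ($s\in S$) be finite sets and $b_s\ge0$ integers. If $\sum_{s\in F}b_s\le|\bigcup_{s\in F}V_s|$ for all $F\subseteq S$, then there are pairwise disjoint sets $B_s\subseteq V_s$ with $|B_s|=b_s$.

For the REM and GREM even this is unnecessary. There the $V_s$ are nested, and each word in turn takes the next $b_s$ unused points. For completeness, the appendix proves the general case in a few lines.

## 3. Proof of the theorem

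A *box* is a product $U=\prod_{t\in T}U_t$ of bounded open rectangles with rational corners. Given $U$ and $N$, say that $\sigma$ *passes test $t$* if $\xi_t(\sigma)\in U_t$. Put

$$q_t=\lambda^t_N(U_t),\qquad b_t=\lceil\log_2(N/q_t)\rceil,$$

with $b_t=\infty$ if $q_t=0$.

**Lemma.** *Suppose that*

$$\sum_{t\subseteq A}b_t\le k_A\quad\text{for all }A\subseteq[n].\tag{1}$$

*Then $\mu_N(U)\ge2^{-\sum_{t\in T}b_t}$ with probability at least $1-|S|(2/e)^N$.*

*Proof.* **Remove the field.** Block $i$ has $2^{k_i}q_i\ge2^{k_i-b_i}$ values that pass test $i$, and $k_i\ge b_i$ by (1). Keep exactly $2^{k_i-b_i}$ of these values, and name them by the strings of $k_i-b_i$ bits. The configurations made of kept values are then the strings of $N-\sum_ib_i$ bits. Let $V_s$ be the set of bit positions belonging to the blocks in $L(s)$. Strings that differ on $V_s$ use different random variables in test $s$.

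**Assign private bits.** For $F\subseteq S$, apply (1) to $A=\bigcup_{s\in F}L(s)$. This gives

$$\sum_{s\in F}b_s\le\sum_{i\in A}(k_i-b_i)=\Big|\bigcup_{s\in F}V_s\Big|.$$

By Hall's theorem there are disjoint sets $B_s\subseteq V_s$ with $|B_s|=b_s$.

**Pass the tests one at a time.** List the words in any order as $s_1,\dots,s_m$. Let $E_j$ be the event that

> every assignment of the bits outside $B_{s_1}\cup\dots\cup B_{s_j}$ extends to a string passing tests $s_1,\dots,s_j$.

The event $E_0$ is certain. Condition on the variables of the first $j-1$ words, suppose that $E_{j-1}$ holds, and write $s=s_j$.

Fix an assignment outside $B_{s_1}\cup\dots\cup B_{s_j}$. Fill in $B_s$ in all $2^{b_s}$ ways. Using $E_{j-1}$, extend each result to the lexicographically first string that passes the earlier tests. These $2^{b_s}$ strings were chosen without looking at the variables of $s$, and they differ pairwise on $B_s\subseteq V_s$. So they all fail test $s$ with conditional probability

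$$(1-q_s)^{2^{b_s}}\le e^{-N}.$$

There are at most $2^N$ assignments, so $\mathbb P(E_{j-1}\setminus E_j)\le(2/e)^N$. Hence $\mathbb P(E_m)\ge1-m(2/e)^N$. On $E_m$, each assignment of the $N-\sum_{t\in T}b_t$ remaining bits gives a different configuration passing all the tests. ∎

For $A\subseteq[n]$, let $X_A$ be the number of values of $(\sigma^i)_{i\in A}$ that pass all tests $t\subseteq A$. Its mean is $2^{k_A}\prod_{t\subseteq A}q_t$. By Markov's inequality, with probability at least $1-N^{-2}$,

$$X_A\le N^2\,2^{k_A}\prod_{t\subseteq A}q_t.\tag{2}$$

There are countably many boxes. So by Borel–Cantelli the following holds almost surely: for every box and all large $N$, inequality (2) holds for every $A$, and (1) implies $\mu_N(U)\ge2^{-\sum_tb_t}$. We work on this event.

**Compact support.** Choose $r$ such that $I_s(z)>1$ whenever $|z|\ge r$ and $s\in S$. There are at most $|S|2^N$ random variables, and $1>\log2$. By a union bound and Borel–Cantelli, almost surely they all have norm less than $r$ for large $N$. The magnetizations lie in $[-1,1]$. Thus $\mu_N$ is eventually supported in a fixed compact set $K$.

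**Lower bound.** Let $G$ be open and $x\in G\cap D$. By (H), we can move each coordinate with $I_t(x_t)>0$ slightly so that $I_t$ strictly decreases. This gives $x'\in G$ with $C_{[n]}(x')\le J(x)$ and $C_A(x')<p_A\log2$ for all $A\ne\emptyset$.

Take a box with $x'\in U\subseteq G$. The LDP for $\lambda_N^t$ gives $\limsup b_t/N\le I_t(x'_t)/\log2$. So (1) holds for large $N$, and

$$\liminf\tfrac1N\log\mu_N(G)\ge-C_{[n]}(x')\ge-J(x).$$

**Upper bound.** If $c<C_A(x)$, then lower semicontinuity, the LDP for $\lambda_N^t$ and (2) give a box $U\ni x$ with $X_A\le2^{k_A}e^{-cN}$ for large $N$.

- If $x\in D$, take $A=[n]$. This gives $\mu_N(U)\le e^{-cN}$.
- If $x\notin D$, take $A$ and $c$ with $p_A\log2<c<C_A(x)$. The integer $X_A$ is then eventually $0$, and hence so is $\mu_N(U)$.

Now let $\Gamma$ be closed and $c<\inf_\Gamma J$. Every point of $\Gamma$ lies in a box whose $\mu_N$-measure is eventually at most $e^{-cN}$. Finitely many of these boxes cover $\Gamma\cap K$. Hence $\limsup\frac1N\log\mu_N(\Gamma)\le-c$, which completes the LDP.

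**Free energy.** We have $\sum_\sigma e^{-Ng(\xi(\sigma))}=2^N\int e^{-Ng}\,d\mu_N$. Only the values of $g$ on the compact set $K\cup D$ matter, so we may take $g$ bounded. For bounded continuous $g$, Varadhan's lemma [3, Theorem 4.3.1] states that the LDP implies $\frac1N\log\int e^{-Ng}\,d\mu_N\to-\min(g+J)$. ∎

## 4. Complements

Nothing in this section is needed for the theorem.

**Hypothesis (H) cannot be dropped.** In the REM, let $\lambda_N$ put mass $2^{-N}N^{-2}$ at $1$ and the rest at $0$. The rate at $1$ is $\log2$, but almost surely no variable equals $1$ for large $N$. So the lower bound fails.

**Comparison with the second moment estimate.** The thesis passes through the intermediate estimate $\mu_N(U)=(1\pm\varepsilon)\mathbb E\mu_N(U)$; see [9, Theorem 0.2.2 and Proposition 4.3.2]. We neither use nor reprove it. Our lemma loses a factor of at most $(2N)^{|T|}$ against the mean, which is invisible on the exponential scale.

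In return, it gives much smaller failure probabilities. If $N$ is replaced by any $u\ge1$ in the definition of $b_t$, the same proof bounds the failure probability by $|S|2^Ne^{-u}$. For $u=e^{\varepsilon N}$ this is doubly exponentially small.

**The free energy is a sum of REM free energies.** Suppose that every letter occurs in some word and that $g(x)=\sum_{s\in S}g_s(x_s)$. Put

$$\varphi_s(r)=r-\min\{g_s(z)+I_s(z):\ I_s(z)\le r\}.$$

For $r>0$ this is the free energy of a REM with $e^{rN}$ configurations. A *sharing* divides the entropy $p_i\log2$ of each block $i$ among the words that contain the letter $i$. Let $r_s$ be the total received by $s$.

**Corollary.** *The limiting free energy is the maximum of $\sum_s\varphi_s(r_s)$ over all sharings.*

*Proof.* In the theorem we may set the magnetizations to $0$. Then $x\in D$ if and only if some sharing has $r_s\ge I_s(x_s)$ for every $s$. The "if" direction holds because the words $s\subseteq A$ receive at most $p_A\log 2$ in total.

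For the converse, apply Hall's theorem with demands $\lfloor MI_s(x_s)\rfloor$ and blocks of $\lceil Mp_i\log2\rceil$ points. Divide by $M$, let $M\to\infty$ along a subsequence, and hand out any unused entropy arbitrarily.

Since $\sum_sr_s=\log2$, optimizing first over $x$ for a fixed sharing gives the formula. ∎

This accounts for a formula left unexplained in [9, §2.7.1, subcase A2]. That model has an exponential first level of weight $a_1$ and a Gaussian second level of weight $a_2$. The subcase is the one in which $r=a_2^2/(2a_1^2)$ lies in $[p_2\log2,\log2)$. For $\beta>1/a_1$, the free energy found there is

$$\beta\Big(a_1\log2+\frac{a_2^2}{2a_1}\Big)=\beta a_1(\log2-r)+\beta a_2\sqrt{2r}.$$

The right side is the sum of two frozen REM free energies. The Gaussian level has borrowed entropy $r-p_2\log2$ from the first block.

## Appendix: proof of Hall's theorem

This is Rado's argument [13]. Write $V_F=\bigcup_{s\in F}V_s$ and $b_F=\sum_{s\in F}b_s$. Delete points from the sets $V_s$, one at a time, for as long as the hypothesis survives. It suffices to show that the resulting sets are disjoint.

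Suppose that $v\in V_s\cap V_{s'}$ with $s\ne s'$. Since $v$ cannot be deleted from $V_s$, there is a family $F$ with $b_F=|V_F|$ in which $s$ is the only member whose set contains $v$. Let $F'$ be such a family for $s'$. Then $v$ lies in $V_F\cap V_{F'}$ but not in $V_{F\cap F'}$. Therefore

$$b_F+b_{F'}=|V_F\cup V_{F'}|+|V_F\cap V_{F'}|>|V_{F\cup F'}|+|V_{F\cap F'}|\ge b_{F\cup F'}+b_{F\cap F'}=b_F+b_{F'},$$

a contradiction. ∎
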